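\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\tX}{\tilde X}

\title{Symmetric differentials on normal surface singularities:\\ reduced fundamental cycles and irrational asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the minimal resolution of a normal surface singularity, let $\hslash^0(m)$ count the obstructions to extending symmetric differentials of degree $m$ across the exceptional curve, and let $h^1(m)=h^1(S^m\Omega^1)$. Asega--De Oliveira--Weiss and Bruin--Ilten--Xu computed both functions for $A_n$ singularities. We compute $h^1(m)$ whenever the exceptional curve has simple normal crossings and the fundamental cycle is reduced. The graph may have any number of branch points and cycles, and the curves may have any genus. The formula always holds up to $O(m)$, and we determine $h^1(m)$ exactly for large $m$ when the singularity is rational. We deduce $\hslash^0(m)$ exactly for cusps, and up to $O(m)$ for graphs of every shape under a numerical condition.

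We then show that no such formula exists for all normal singularities. The cubic coefficients of both functions can vary with the analytic structure on a fixed graph, and both can be irrational.
\end{abstract}

\noindent\textbf{keywords:} normal surface singularities; symmetric differentials; reduced fundamental cycle; cusps; local Euler characteristic.

\section{Introduction}

Let $\sigma:(\tX,E)\to(X,o)$ be the minimal resolution of a small Stein representative of a normal complex surface singularity. We study
\[
\hslash^0(X,m)=\dim\frac{H^0(\tX\setminus E,S^m\Omega^1_{\tX})}{H^0(\tX,S^m\Omega^1_{\tX})},
\qquad h^1(X,m)=h^1(\tX,S^m\Omega^1_{\tX}).
\]
We write $\hslash^0_\Omega(X)$ and $h^1_\Omega(X)$ for the lower limits of their quotients by $m^3$. The number $h^1_\Omega$ is the local term in the criterion of \cite{ADW1} for bigness of the cotangent bundle.

The case of $A_1$ was taken up in \cite{BDO} and computed exactly in \cite{BTVA}. For $A_n$, Asega, De Oliveira and Weiss \cite[Theorems 1 and 2]{ADW2} express $\hslash^0$ as a weighted lattice sum and find its cubic and quadratic coefficients, together with $h^1_\Omega$. Bruin, Ilten and Xu \cite{BIX} determine both functions exactly as quasi-polynomials. We take $h^1(A_n,m)$ as known. Both works use a torus acting on $\tX$. The purpose of this paper is to find how far their results extend when no group acts.

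Section 2 collects the background. In Section 3 we compute $h^1(X,m)$. Assume that $E=\sum E_i$ has simple normal crossings, and put
\[
g_i=g(E_i),\qquad b_i=-E_i^2,\qquad \delta_i=E_i\cdot(E-E_i).
\]
The fundamental cycle is reduced exactly when
\begin{equation}\tag{R}
\delta_i\le b_i\quad\text{for all }i.
\end{equation}
Under (R), the connected components of the union of the rational $(-2)$-curves are chains, which we call \emph{strings}. The other $E_i$ are called \emph{principal}. For a double point $p$ of $E$ on a principal curve, let $n_p$ be the length of the string through $p$, with $n_p=0$ if there is none. A rational $(-3)$-curve is \emph{special} if it has three points with $n_p\ge1$.

Let $P(N;w_1,\dots,w_4)$ be the number of solutions of $\sum w_le_l=N$ in nonnegative integers, and put
\[
\tau(m)=\frac14\sum_{\substack{0\le\nu<m/11\\ \nu\equiv m\bmod 2}}
\Big((2\nu+1)(m-11\nu-1)-3(-1)^{(m-\nu)/2}\Big).
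\]
Each rational principal curve, of self-intersection $-b$, makes the following contributions.
\begin{center}\small
\begin{tabular}{lll}
\toprule
counted & contribution & value up to $O(m)$\\
\midrule
once & $P(2m-2;1,1,b+1,b+1)$ & $(2m+b)^3/(6(b+1)^2)$\\
if $b=4$, for each $p$ with $n_p\ge1$ & $P(m-8;3,5,10,12)$ & $(m+7)^3/10800$\\
if $b=3$, for each $p$ with $n_p\ge1$ & $P(2m-7;3,4,8,9)$ & $(2m+5)^3/5184$\\
if $b=3$, for each $p$ with $n_p\ge2$ & $P(m-15;6,9,13,16)$ & $(m+7)^3/67392$\\
if special, once & $\tau(m)$ & $(2m+9)^3/23232$\\
if special, for each $p$ with $n_p\ge2$ & $P(2m-57;13,44,66,97)$ & $(2m+53)^3/21971664$\\
\bottomrule
\end{tabular}
\end{center}
A string of length $n$ contributes $h^1(A_n,m)$, and an elliptic component contributes $1$. Let $\Phi(m)$ be the sum of all the contributions.

\begin{theorem}\label{thm1}
Suppose that $E$ has simple normal crossings and satisfies \textup{(R)}. Let $m\ge2$.
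\begin{itemize}
\item[(a)] $0\le h^1(X,m)-\Phi(m)=O(m)$. In particular $h^1_\Omega(X)$ is a limit, is rational, and depends only on the graph.
\item[(b)] If $\delta_i<b_i$ for all principal $E_i$, then $h^1(X,m)=\Phi(m)$ for $m>\max_i(2g_i-2+\delta_i)$.
\item[(c)] If $X$ is rational and $m\gg0$, then $h^1(X,m)-\Phi(m)$ is the total number of
\begin{itemize}
\item[i)] $(-4)$-curves with four points with $n_p\ge1$, counted only if $m\equiv5\bmod10$;
\item[ii)] pairs of intersecting $(-3)$-curves, each with two points with $n_p\ge1$, counted only if $m\equiv2\bmod4$;
\item[iii)] $(-3)$-curves with three points with $n_p\ge2$, counted only if $m\equiv22\bmod33$.
\end{itemize}
\end{itemize}
\end{theorem}

Section 4 contains two applications. The first is the computation of $\hslash^0$. Call $E_i$ a \emph{node} if $g_i>0$ or $\delta_i\ge3$. From each double point $p$ on a node there starts a maximal chain of curves that are not nodes. Let $r_p/q_p$ be its continued fraction, read from $p$, with $r_p=1$ and $q_p=0$ for the empty chain. The chain is a \emph{twig} if its far end does not meet a node. Define a vector $\kappa$, a diagonal matrix $B$ and a symmetric matrix $A$, indexed by the nodes, by
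\[
\kappa_i=2g_i-2+\delta_i-\sum_{\substack{p\in E_i\\ \text{twig}}}\frac1{r_p},\qquad
B_{ii}=b_i-\sum_{p\in E_i}\frac{q_p}{r_p},\qquad
A_{ij}=\sum_{\substack{p\in E_i\\ \text{chain ends on }E_j}}\frac1{r_p}.
\]
After the chains are contracted, $A-B$ is the intersection matrix of the nodes. So $B-A$ is positive definite, and so is $B+A$, since $A$ has nonnegative entries. Put
\[
\mathbf a=(B-A)^{-1}\kappa,\qquad q(s)=2\kappa\cdot s-s\cdot(B+A)s.
\]
Let $c_1^2$ be the self-intersection of the canonical cycle and $e(E)$ the topological Euler number.

\begin{theorem}\label{thm2}
\begin{itemize}
\item[(a)] For a cusp whose cycle has $r\ge2$ components, and for all $m\ge2$,
\[
\hslash^0(X,m)=\binom{m+1}3\sum_i(b_i-1)+r\binom{m+1}2+\frac{1+(-1)^m}2-\Phi(m).
\]
\item[(b)] In the situation of Theorem \ref{thm1}, suppose that there is a node, and let $s$ maximize $q$ on the orthant $s\ge0$. Assume that all $s_i\le1$, and that $s_j\le\frac12$ whenever $s_i=0$ and $A_{ij}>0$. Then
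\[
\hslash^0(X,m)=\frac{c_2-c_1^2}6m^3+\frac{c_2}2m^2-\Phi(m)+O(m),
\qquad c_2=e(E)-\tfrac14\kappa\cdot(\mathbf a-s).
\]
The assumption on $s$ holds if $b_i\ge4g_i-4+3\delta_i$ at every node.
\end{itemize}
\end{theorem}

Part (b) combines Theorem \ref{thm1} with a computation of Wahl's local Euler characteristic $\hslash^0+h^1$. The asymptotic theory of that sum is due to Wahl \cite{Wah} and Langer \cite{Lan00}. Langer \cite{Lan03} observed that its analogue for pairs is not a topological invariant. Du \cite{Du} has shown that Wahl's logarithmic second Chern number can be negative for nonquotient singularities. Our concern is how the sum splits into its two terms.

One would like to drop all the hypotheses, and to have quasi-polynomials determined by the graph for every normal singularity. The second application shows that this is impossible.

\begin{theorem}\label{thm3}
\begin{itemize}
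\item[(a)] There are two rational singularities with the same graph, satisfying \textup{(R)}, whose invariants $\hslash^0_\Omega$ differ by $1/120$.
\item[(b)] There are two singularities with the same graph and different $h^1_\Omega$.
\item[(c)] There is a singularity for which $\hslash^0(X,m)/m^3$ and $h^1(X,m)/m^3$ converge to algebraic numbers of degree $3$. Its exceptional curve consists of an elliptic $(-8)$-curve and fourteen rational curves. Neither function is eventually a quasi-polynomial.
\end{itemize}
\end{theorem}

So neither (R) in Theorem \ref{thm1} nor the assumption on $s$ in Theorem \ref{thm2} can simply be removed. We do not claim that they are the weakest possible hypotheses. For example, $D_n$ and $E_n$ do not satisfy (R) and are not treated here.

\section{Background}

Write $V=S^m\Omega^1_{\tX}$ and $x_+=\max(x,0)$. Coherent sheaves on partial resolutions of $X$ have no $H^2$. Hence
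\begin{equation}\label{fin}
h^1(\mathcal G)\le h^1(\mathcal F)\quad\text{if there is a map $\mathcal F\to\mathcal G$ with cokernel of finite length.}
\end{equation}

\begin{lemma}\label{nef}
There is a constant $C$ with the following property. Let $\mathcal B$ be a vector bundle of rank $r$ on $\tX$. If $\mathcal B|_E$ is nef, then $h^1(\mathcal B)\le Cr$. If $\mathcal B^\vee|_E$ is nef, then $H^0(\tX,\mathcal B)$ has codimension at most $Cr$ in $H^0(\tX\setminus E,\mathcal B)$. The same holds on an orbifold partial resolution.
\end{lemma}

\begin{proof}
Take an effective cycle $Z$ with all $Z\cdot E_i<0$. Pass from $0$ to $Z,2Z,\dots$ one component at a time, in the same order in each round. This filters $\mathcal B$ with pieces $\mathcal B|_{E_i}\otimes L$, where $L$ runs through a fixed sequence of line bundles whose degrees tend to $+\infty$. By Serre duality a piece has no $H^1$ once $\deg L>2g_i-2$, so in general it has $h^1\le r(2g_i-1-\deg L)_+$. Sum these bounds and use the theorem on formal functions. For the second claim, filter by pole order and use $h^0\le r(\deg L+1)_+$. On an orbifold only the constants change.
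\end{proof}

Let $E_1,\dots,E_n$ be a chain of rational curves with all $b_r\ge2$, and let $E_0,E_{n+1}$ be curve germs that prolong it transversally. A neighborhood of the chain has a toric structure with boundary $E_0+\dots+E_{n+1}$ \cite[\S3.3]{Kol}. Let $v_0,\dots,v_{n+1}$ be the primitive generators of the rays. A homogeneous differential has the form $\chi^uH$, where $H$ is a form of degree $m$ in the logarithmic differentials. We view $H$ as a binary form on the plane of the fan and put $u_r=\langle u,v_r\rangle$. Since $dt=t\cdot dt/t$,
\begin{equation}\label{toric}
\chi^uH\text{ is regular along }E_r\iff \operatorname{ord}_{[v_r]}H\ge m-u_r.
\end{equation}
Every section of $V$ near the chain is a convergent sum of regular homogeneous differentials. This is the block decomposition of \cite{ADW2}, which \cite{BIX} expresses through Klyachko filtrations.

When a chain returns to the curve from which it starts, we use such models on an immersed neighborhood in which its two ends are separated.

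We also use a result of Laufer \cite{Lau}, listed as type III.1 in \cite[Table 1]{Ste}. A star of rational curves with three arms, all $b_i\ge2$ and central $b\ge3$ determines a unique singularity, and that singularity is weighted homogeneous.

\section{The invariants $h^1(X,m)$ for a reduced fundamental cycle}

Assume (R) and $m\ge2$. We may assume that there is a principal curve, since otherwise $X=A_n$.

\subsection{From $\tX$ to the principal curves}

Let $\rho$ contract the strings and put $W=\rho_*V$. The Leray sequence gives
\begin{equation}\label{leray}
h^1(X,m)=\sum_{\text{strings}}h^1(A_n,m)+h^1(W).
\end{equation}

Fix a principal curve $E_i$, given locally by $t=0$ in coordinates $(t,x)$. Let $F_i^k\subset V$ consist of the sections that vanish to order at least $k$ along $E_i$ as sections of $S^m\Omega^1(\log E)$. For $0\le k<m$ put
\[
\lambda=m-k,\qquad \nu=k-\lambda,\qquad \mu=k-\lfloor\lambda/2\rfloor .
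\]
The bundle $\mathcal Q_k=F_i^k/F_i^{k+1}$ on $E_i$ has the local frame
\begin{equation}\label{frame}
t^k(dt/t)^{k-j}dx^{\lambda+j},\qquad 0\le j\le k.
\end{equation}
Put $Q_i=V/F_i^m$. Define $Q_i'\subset Q_i$ by asking that the germ at each double point $p$ come from a section defined near the whole string through $p$. Let $\mathcal R_k\subset\mathcal Q_k$ be the graded pieces of $Q_i'$.

Use a toric model of this string, with $E_0=E_i$ and with $E_{n_p+1}$ the principal branch at the far end, if there is one. At $p$, the sheaf $\mathcal R_k$ is spanned by the regular $\chi^uH$ with $u_0=k$. Since the string consists of $(-2)$-curves,
\[
u_r=k+r\epsilon\quad(0\le r\le n_p+1),\qquad\text{where }\epsilon=u_1-k .
\]
Define $\mathcal R_k^+=\mathcal R_{i,k}^+\subset\mathcal R_k$ by allowing only $\epsilon\ge1$ at every double point.

\begin{proposition}\label{bounds}
Put $\mathcal A=\Omega^1(\log E)(-E)$. Then
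\[
\sum_ih^1(Q_i')\le h^1(W)\le h^1(S^m\mathcal A)+\sum_{i,k}h^1(\mathcal R_{i,k}^+).
\]
The term $h^1(S^m\mathcal A)$ is $O(m)$, and it is zero in cases \textup{(b)} and \textup{(c)} of Theorem \ref{thm1}.
\end{proposition}

\begin{proof}
Applying \eqref{fin} to $W\to\bigoplus\rho_*Q_i'$ gives the lower bound.

For the upper bound, put $W^k=\rho_*\bigcap_iF_i^k$. A homogeneous differential with $u_0=k$ and $\epsilon\ge1$ has order greater than $k$ at the far end of the string. So $W^k/W^{k+1}$ contains $\bigoplus_i\rho_*\mathcal R^+_{i,k}$ with finite colength. Also $W^m$ contains $\rho_*S^m\mathcal A$ with finite colength. Apply \eqref{fin} again.

On $E_i$ the bundle $\mathcal A$ is an extension of line bundles of degrees $b_i-\delta_i$ and $b_i+2g_i-2$. It is therefore nef, and Lemma \ref{nef} gives the bound $O(m)$. For the vanishing it suffices that $H^1(E,S^m\mathcal A(-lE))=0$ for all $l\ge0$. This holds for nef bundles on a tree of rational curves, which settles case (c). In case (b), the Serre dual bundle is filtered by line bundles of negative degree on the principal curves, and of nonpositive degree on the others. Since $E$ is connected, it has no sections.
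\end{proof}

Suppose first that $g=g_i\ge1$, and let $N$ be the normal bundle of $E_i$. The index $j$ in \eqref{frame} filters $\mathcal Q_k$ with pieces $N^{-k}\otimes K_{E_i}^{\lambda+j}$. By \eqref{toric}, the $j$th frame element multiplied by $x^{(\mu-j)_+}$ lies in $\mathcal R_k^+$. So the $j$th piece of $\mathcal R_k^+$ has degree at least
\[
b_ik-\delta_i(\mu-j)_++(2g-2)(\lambda+j).
\]
For $k\ge1$ this exceeds $2g-2$, except that it equals $2g-2$ when $\delta_i=b_i$, $\lambda=1$ and $j=0$. Moreover $\mathcal R_0^+=K_{E_i}^m$ is a quotient of $Q_i'$. Thus $E_i$ contributes $1$ to both bounds if $g=1$, and $0$ if $g\ge2$. The only exception is an error of at most $1$ when $\delta_i=b_i$.

\subsection{The model for a rational curve}

Now let $E_i$ be rational, with $b=b_i\ge3$ and $\delta=\delta_i$. A neighborhood of $E_i$ is the resolution of $\frac1b(1,1)$. In coordinates $z_1,z_2$ on $\CC^2$, a section of $\mathcal Q_k$ is $(z_1dz_2-z_2dz_1)^\lambda$ times an expression $f$ of bidegree $(a,k)$ in $(z,dz)$, where
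\[
a=(b-1)k-2\lambda=(b+1)k-2m .
\]
So $\mathcal Q_k$ is the direct image of $\OO(a,k)$ from $\PP^1\times\PP^1$. Automorphisms of the quotient singularity lift to $\CC^2$ and act on $\mathcal Q_k$ through their linear parts. The identification is therefore canonical up to the diagonal action of $GL_2$.

At a double point $p$, use a toric model of the chain formed by $E_i$ and the string through $p$. Put $t=z_1^b$, $x=z_2/z_1$ and $y=dz_2/dz_1$, with $p=\{x=0\}$. Then
\[
\frac yx=1+b\,\frac{dx/x}{dt/t}.
\]
A form $f(x,y)$ of degree $d$ gives a homogeneous differential with $u_1=\lambda+d$. Thus $d=\nu+\epsilon$. The ray $v_r=rv_1-(r-1)v_0$ corresponds to the direction
\[
y=\theta_rx,\qquad\theta_r=1-\frac{br}{r-1}\quad(r\ge2).
\]
These slopes are distinct and negative. By \eqref{toric}, $f$ lies in $\mathcal R_k$ exactly when it is divisible by
\begin{equation}\label{div}
\prod_{r=2}^{n_p+1}(y-\theta_rx)^{(\lambda-r\epsilon)_+}.
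\end{equation}
Let $\Lambda_p(\epsilon)$ be the degree of this product. Put
\[
\gamma_p(k,\epsilon)=\Big(\min\{d+1,\Lambda_p(\epsilon)\}-(a+1)_+\Big)_+,\qquad
\ell_k=(k+1)(-a-1)_++\sum_p\sum_{\epsilon\ge1}\gamma_p(k,\epsilon).
\]

Let $\mathcal R$ be obtained from $\mathcal R_k$ by allowing, at each double point, either all $\epsilon$, or $\epsilon\ge0$, or $\epsilon\ge1$. For $0\le j\le\min(a,k)$, call an allowed $\epsilon$ \emph{admissible} at $p$ if
\begin{equation}\label{adm}
j+\Lambda_p(\epsilon)\le\min(\nu+\epsilon,\,a,\,k).
\end{equation}

\begin{lemma}\label{row}
We have $h^1(Q_i')\ge\sum_k\ell_k$ and $h^1(\mathcal R)=\ell_k+h^1(\mathcal M)$. Here $\mathcal M=0$ if $a<0$. If $a\ge0$, then $\mathcal M$ is a bundle on $\PP^1$ filtered by line bundles of degrees
\begin{equation}\label{deg}
D_j=a+k-2j-\sum_p(\nu+\epsilon_p-j),\qquad0\le j\le\min(a,k),
\end{equation}
where $\epsilon_p$ is the least admissible value at $p$.
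\end{lemma}

\begin{proof}
The conditions at $p$ define a homogeneous ideal $J_p$ at the point $(p,p)$. It contains all forms of degree at least $\mu$, and $\mu\le k$. Hence $\mathcal Q_k/\mathcal R=\bigoplus\OO/J_p$, and $h^1(\mathcal R)=h^1(J(a,k))$ for $J=\bigcap J_p$.

Map the polynomials with $\deg_x\le a$ to $\OO/J_p$. If $d>a\ge0$, those of degree $d$ are the multiples of $y^{d-a}$. Since $y$ is prime to \eqref{div}, the cokernel in degree $d$ has dimension $\gamma_p(k,\epsilon)$. There is no cokernel for $\epsilon\le0$, because $0\le d\le\nu$ implies $d\le2\nu\le a$.

In the toric model at $p$, the map $H^0(Q_i)\to(Q_i/Q_i')_p$ is graded, so its cokernel has dimension $\sum_{k,\epsilon}\gamma_p(k,\epsilon)$. The cokernel of $H^0(Q_i)\to Q_i/Q_i'$ maps onto the sum of these cokernels. Since $h^1(Q_i)=\sum_k(k+1)(-a-1)_+$, the first claim follows.

If $a<0$, then $\OO(a,k)$ has no sections and $h^1(\mathcal R)=\ell_k$. If $a\ge0$, push $J(a,k)$ forward along a projection on whose fibers the degree is $\min(a,k)$. The first higher direct image has length $\ell_k$ by the computation above. Let $\mathcal M$ be the direct image, filtered by the order $j$ of vanishing along the diagonal. Its $j$th piece is a subsheaf of $\OO(a+k-2j)$. There is a local section of degree $d$ and of exact order $j$ along the diagonal precisely when $\epsilon$ is admissible. To obtain it, multiply \eqref{div} by $(y-x)^j$ and a power of the base coordinate. Its image in the $j$th piece vanishes to order $d-j$.
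\end{proof}

\begin{lemma}\label{count}
The sum $\sum_k\ell_k$ is given by the first four lines of the table.
\end{lemma}

\begin{proof}
The first line is $\sum_k(k+1)(2m-1-(b+1)k)_+$.

The number $\gamma_p(k,\epsilon)$ counts the integers $q$ with $\max(1,a+2)\le q\le\min(d+1,\Lambda_p(\epsilon))$. Sort them by the least $r$ such that $q\le\sum_{l=2}^r(\lambda-l\epsilon)_+$. Then $r\le n_p+1$ and $\lambda>r\epsilon$. Also $d>a$, which means $\epsilon>(b-2)k-\lambda$. If $b\ge4$ and $r\ge3$, we get $2d<3\epsilon-\lambda<0$, which is impossible. If $b=3$ and $r\ge4$, we get $q\le d+1\le2\epsilon<2\lambda-5\epsilon$, against the choice of $r$.

For $r=2$, the conditions on $(k,\epsilon,q)$ say that
\[
(e_1,\dots,e_4)=(q-1,\ q-a-2,\ d+1-q,\ \lambda-2\epsilon-q)
\]
is nonnegative. These numbers satisfy
\[
3be_1+3e_2+2(b+1)e_3+(b+1)e_4=(5-b)m-b-4 .
\]
There are no solutions for $b\ge5$. For $b=3,4$, every nonnegative solution arises exactly once. Indeed, reduction modulo $b+1$ shows that the corresponding $k$ is an integer. Then $2e_3+e_4\ge0$ gives $k>0$, and $\lambda>2\epsilon>2(b-2)k-2\lambda$ gives $\lambda>0$. Finally $\epsilon\ge1$, as in the proof of Lemma \ref{row}. This gives the second and third lines.

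For $r=3$ and $b=3$, use
\[
(e_1,\dots,e_4)=(q-1-\lambda+2\epsilon,\ q-2\nu-2,\ d+1-q,\ 2\lambda-5\epsilon-q).
\]
Then $16e_1+6e_2+13e_3+9e_4=m-15$. The inverse formulas
\[
\nu=2e_1+e_3+e_4+1,\qquad\epsilon=2e_1+e_2+2e_3+e_4+2,\qquad\lambda=3\epsilon+e_1+e_4+1
\]
show that every nonnegative solution arises exactly once. This gives the fourth line.
\end{proof}

\subsection{Independence of the conditions at different double points}

Call $k$ \emph{critical} if $E_i$ is special and $\lambda>4\nu\ge0$.

\begin{lemma}\label{indep}
Let $\mathcal R=\mathcal R_k^+$, with $a\ge0$ and $k$ not critical. Then $D_j\ge-1$ for all $j$, except that $D_0=-2$ is possible when $\delta=b$.
\end{lemma}

\begin{proof}
The value of $\epsilon$ with $d=\max(j,\mu)$ is always admissible. It gives $D_j\ge0$ for $j\ge\mu$, and
\begin{equation}\label{easy}
D_j\ge b\lfloor\lambda/2\rfloor-2\lambda+(b-2)j+(b-\delta)(\mu-j)\qquad(j<\mu).
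\end{equation}
This proves the lemma for $b\ge4$. For $b=3$ and $\delta\le2$, the right side is at least $\nu-1\ge-1$.

Let $b=\delta=3$. Then $a=2\nu$ and $D_j=\lambda+j-\sum_p\epsilon_p$. If $\lambda\le4\nu$, use at all three points
\begin{equation}\label{choice}
\epsilon=\big\lceil(\lambda+(j-1)_+)/3\big\rceil .
\end{equation}
This gives the required bound, provided that it is admissible. Since $3\epsilon\ge\lambda$, we have $\Lambda_p\le(\lambda-2\epsilon)_+$. From $2j\le a+k=3\nu+\lambda$ we get $j\le\nu+\epsilon$. The inequalities $3\epsilon\ge\lambda+j-1$, $\nu\ge1$ and $\lambda+j\le6\nu$ show that $j+\lambda-2\epsilon$ is at most $\nu+\epsilon$ and at most $2\nu$. It is also less than $k$, since $j\le\nu+\epsilon$. So \eqref{adm} holds.

If $\lambda>4\nu$, then some point has $n_p=0$, because $k$ is not critical. Use $\epsilon=\max(1,j)$ at that point and $\epsilon=\lceil\lambda/2\rceil$ at the other two.
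\end{proof}

\subsection{Special curves}

For critical $k$ the conditions at the three points are no longer independent. We handle this by finding a second copy of $\PP^1\times\PP^1$.

\begin{lemma}\label{special}
For critical $k$, the bundle $\mathcal M$ is the same for $\mathcal R_k$ and $\mathcal R_k^+$. We have $h^1(\mathcal M)\in\{\ell_k',\ell_k'+1\}$ for numbers $\ell_k'$ whose sum is given by the last two lines of the table.
\end{lemma}

\begin{proof}
Here $a=2\nu<k$, so $\mathcal M$ lives on the $y$-line. Define $\mathcal M_1\supset\mathcal M$ by keeping only the factor $r=2$ in \eqref{div}. Put $w=x-y/\theta_2=x+y/5$. Near $p$, the bundle $\mathcal M_1$ is spanned by the $y^ew^l$ with $0\le l\le a$ and $2e+3l\ge\lambda+a$. These have $\epsilon\ge(\lambda-a)/2>\lambda/4$. So $\epsilon\ge1$ is automatic, and only the factor $r=3$ remains to be imposed. Formula \eqref{deg}, applied with all $n_p=1$, gives
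\begin{equation}\label{chi}
-\chi(\mathcal M_1)=\sum_{j=0}^{2\nu}\Big(3\Big\lceil\frac{\lambda+j-2\nu}2\Big\rceil-\lambda-j-1\Big)
=\frac{(2\nu+1)(m-11\nu-1)-3(-1)^\lambda}4 .
\end{equation}

Let $\pi:\PP^1\to\PP^1$ be the cover with group $G=\ZZ_2^2$ branched at the three points. Locally $y=\eta^2$, and the ramification divisor $R$ has degree $6$. Inside the trivial bundle of polynomials of degree at most one in $x$, let $\mathcal U$ be the subsheaf that is generated by $w$ and $\eta^3$ at the points of $R$ and is unchanged elsewhere. It has degree $-18$. The bundle $\mathcal M_1$ is the invariant direct image of
\[
\mathcal N=S^a\mathcal U\otimes\pi^*\OO(k)\otimes\OO(-(\lambda-2a)R),
\]
which has slope $N=10\nu-2\lambda$.

Near a point of $R$, the ruled surface $Z=\PP(\mathcal U)$ has the fiber coordinate $\zeta=\eta^3/w$. The transform $\Delta$ of the diagonal passes through $\eta=\zeta=0$. It corresponds to a subbundle of $\mathcal U$ of degree $-4-6$, so $\Delta^2=2$. Hence $Z$ is $\PP^1\times\PP^1$ or $\mathbb F_2$, and in the second case it has a section disjoint from $\Delta$.

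Apply the residue theorem to $dy/(y-x)$ on a section of $Z$, using a general affine coordinate. The residue is $-1$ at each of the four points over $y=\infty$. At a point of $R$ where the section misses $\Delta$ we have $w=O(\eta^3)$, and the residue is $2/(1-1/\theta_2)=5/3$. Any other pole lies on $\Delta$. Since $6\cdot\frac53\ne4$, no section is disjoint from $\Delta$. Thus $Z=\PP^1\times\PP^1$, and $\Delta$ has type $(1,1)$.

The horizontal ruling through $\eta=\zeta=0$ meets $\Delta$ only there. It does not have the direction corresponding to $\theta_3=-7/2$. Otherwise the residue at that point would be $14/9$, whereas $5\cdot\frac53+\frac{14}9\ne4$.

Now $\mathcal N$ is the direct image of a $G$-linearized line bundle $\OO_Z(a,N)$. After division by the local generator $\eta^{\lambda-2a}w^a$, the forms in $\mathcal M_1$ with a given $\epsilon$ become all the forms of degree $d'=a+2\epsilon-\lambda$ in $(\eta,\zeta)$. When $n_p\ge2$, they must vanish to order $\lambda-3\epsilon=(3a-\lambda-3d')/2$ in the direction $\theta_3$. Equivalently, their weighted order must be at least $3a-\lambda$, where $\eta$ has weight $3$ and the equation of that direction has weight $5$. As $5<2\cdot3$, this ideal depends only on the tangent direction. So it has the same homogeneous description in affine coordinates on the two rulings. It contains all forms of degree at least $a$, so $H^1(\mathcal M)$ is the invariant part of $H^1$ of the twisted ideal sheaf on $Z$. Put
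\[
\gamma'=\sum_{p:\,n_p\ge2}\ \sum_\epsilon\Big(\min\{d'+1,\lambda-3\epsilon\}-(N+1)_+\Big)_+ .
\]

If $N<0$, that is if $m>11\nu$, there are no sections. Then $h^1(\mathcal M)=-\chi(\mathcal M_1)+\gamma'$, and we call this number $\ell_k'$.

If $N\ge0$, put $\ell_k'=\gamma'$. Push forward along the other ruling and take invariants. As in Lemma \ref{row}, the higher direct image has length $\gamma'$. The direct image is filtered by the order $j\le N$ along $\Delta$, with pieces of degree
\[
\tfrac14\Big(a+N-2j-2\sum_p(d_p'-j)\Big)=\lambda+j-\sum_p\epsilon_p .
\]
Here $\epsilon_p$ is the least $\epsilon$ with $j+(\lambda-3\epsilon)_+\le\min(d',N)$, where the term $(\lambda-3\epsilon)_+$ is omitted if $n_p=1$. Since $\lambda+j\le\lambda+N<6\nu$, the value \eqref{choice} satisfies this, by the proof of Lemma \ref{indep}. So the degrees are at least $-1$ for $j\ge1$ and at least $-2$ for $j=0$.

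It remains to sum over $k$. The terms \eqref{chi} give $\tau(m)$. For $\gamma'$, argue as in Lemma \ref{count} with
\[
(e_1,\dots,e_4)=(q-1,\ q-N-2,\ d'+1-q,\ \lambda-3\epsilon-q).
\]
Then $97e_1+13e_2+66e_3+44e_4=2m-57$. The affine map $(\lambda,\nu,\epsilon,q)\mapsto e$ has determinant $\pm2$. Its image is the set where $e_1+e_2$ is odd, which contains all solutions. For a nonnegative solution, the inequalities $3e_3+2e_4\ge0$, $e_2+e_3\ge0$ and $3\epsilon<\lambda$ give $24\nu/5<\lambda<6\nu$. So the corresponding $k$ is critical.
\end{proof}

\subsection{The formula for $h^1(X,m)$}

\begin{proof}[Proof (of Theorem \ref{thm1})]
Let $E_i$ be special. By Laufer's result, $\CC^*$ acts on a neighborhood of $E_i$ and its three strings, fixing $E_i$ pointwise. The action splits $Q_i'$ by weight, so
\begin{equation}\label{split}
h^1(Q_i')=\sum_kh^1(\mathcal R_k)\ge\sum_k\ell_k+\sum_{k\text{ critical}}\ell_k'.
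\end{equation}
Together with \eqref{leray}, Proposition \ref{bounds} and Lemmas \ref{row} and \ref{count}, this gives $h^1(X,m)\ge\Phi(m)$. By Lemmas \ref{indep} and \ref{special}, the excess is at most $h^1(S^m\mathcal A)$, plus one for each pair $(i,k)$ with $E_i$ principal and $\delta_i=b_i$. This proves the estimates in (a) and (b).

For the last column of the table, note that in each line no three weights have a common factor. Partial fractions then give $P(N;w)=(N+\frac12\sum w_l)^3/(6\prod w_l)+O(N)$. The value for $\tau$ follows by summing a quadratic polynomial.

\smallskip
\emph{The upper bound in (c).} Only the pieces with $j=0$ on curves with $\delta=b$ can contribute an excess. Whenever our bound for such a piece is $-2$, it suffices to lower one chosen $\epsilon$ by one. We may also pass from $W^k$ to $W^{k+1}$ one principal curve at a time, in an order depending on $k$. Then $\epsilon=0$ is allowed at every double point that does not lead to an earlier curve.

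For $\lambda=1$, order the principal curves of the tree so that each is joined to at most one earlier curve. At its other double points $\epsilon=0$ is admissible, since $m\gg0$. Now let $\lambda\ge2$. For $b\ge5$, \eqref{easy} already gives $D_0\ge-1$. Four cases remain.
\begin{itemize}
\item $b=4$ and $\lambda$ is odd. The value $\epsilon=(\lambda-1)/2$ has $\Lambda_p\le1\le d$. It is admissible at some point unless $a=0$ and all $n_p\ge1$. This exception is case i).
\item $b=3$, $\lambda\le4\nu$ and $\lambda\equiv1\bmod3$. The value $\epsilon=(\lambda-1)/3$ has $\Lambda_p\le\epsilon+2$. It is admissible, because $\nu\ge m/9$.
\item $b=3$, $\lambda>4\nu$, $\lambda$ is odd and some $n_p=0$. The value $(\lambda-1)/2$ is admissible at one of the other two points, unless $\nu=0$ and both lie on strings. Put the curves of this kind first in the order. Then $\epsilon=0$ is admissible at the point with $n_p=0$, except on the second curve of an intersecting pair. This exception is case ii).
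\item $k$ is critical, $N\ge0$ and $\lambda\equiv1\bmod3$. The value $\epsilon=(\lambda-1)/3$ has $d'\ge1$. It can be used at some point unless $N=0$ and all $n_p\ge2$. This exception is case iii).
\end{itemize}

\emph{The lower bound in (c).} In case iii) the piece has degree exactly $-2$, so \eqref{split} gains one.

In case i), $\mathcal M=\OO(-2)$ for $\mathcal R_k$ as well. Here $\mathcal Q_k$ is the first graded piece of $Q_i$ with a section, so $H^0(Q_i)$ maps onto $H^0(V/F_i^{k+1})=H^0(\mathcal Q_k)$. Since $h^1(\mathcal M)=1$, the space $H^0(Q_i)$ does not map onto the sum of its images in the four stalks $(Q_i/Q_i')_p$. So the lower bound in Lemma \ref{row} gains one.

In case ii), let $E_i$ and $E_{i'}$ be the axes of coordinates $(t,x)$ at their common point. Taking the difference of the two coefficients of $(dt\,dx)^{m/2}$ at that point gives a surjection $Q_i'\oplus Q_{i'}'\to\CC$, which kills the image of $W$. It also kills global sections, because $H^0(\mathcal R_k)=0$ for $k\le m/2$ on both curves. Indeed $a<0$ for $k<m/2$, and $\mathcal M=\OO(-1)$ for $k=m/2$. So each pair adds one to the lower bound in Proposition \ref{bounds}.
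\end{proof}

\section{Applications}

\subsection{The invariants $\hslash^0(X,m)$}

\begin{proof}[Proof (of Theorem \ref{thm2}(a))]
Put $L=S^m\Omega^1(\log E)$. In the toric construction of a cusp, $\Omega^1(\log E)$ is flat, with hyperbolic monodromy in $SL_2(\ZZ)$. So $L$ is a sum of flat line bundles. One of them is trivial if $m$ is even, and none if $m$ is odd. For $l\ge1$ we have $H^0(E,L(lE))=H^1(E,L(-lE))=0$. Hence sections of $L$ extend across $E$, and $h^1(L)=(1+(-1)^m)/2$. The cohomology sequence gives
\[
\hslash^0(X,m)=\chi(L/V)+h^1(L)-h^1(X,m).
\]
The quotient of $L$ by the sections regular along $E_i$ is filtered by line bundles of degree $kb_i$, indexed by $k,j\ge0$ with $k+j<m$. Its Euler characteristic is $\binom{m+1}2+b_i\binom{m+1}3$. The sheaf $L/V$ embeds in the sum of these quotients. At each double point the cokernel has as a basis the monomials with poles along both branches, and there are $\sum_jj(m-j)=\binom{m+1}3$ of these. Now apply Theorem \ref{thm1}(b).
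\end{proof}

For the next proposition, $E$ has simple normal crossings and a node, but (R) is not needed. Contracting the curves that are not nodes gives an orbifold $\mathcal Y$ with a normal crossing divisor $C=\sum C_i$. Let $s\ge0$ be a rational vector, and put $\alpha=(\mathbf a-s)/2$ and $\beta=(\mathbf a+s)/2$. On a sufficiently divisible root orbifold along $C$, modify $\mathcal F=\Omega^1_{\mathcal Y}(\log C)$ to a bundle $\mathcal E_s$. Near $C_i=\{t=0\}$, and near a crossing with $C_j=\{x=0\}$, its frames are respectively
\[
\Big(t^{-\alpha_i}\frac{dt}t,\ t^{-\beta_i}dx\Big)\qquad\text{and}\qquad
\Big(t^{-\alpha_i}x^{-\beta_j}\frac{dt}t,\ t^{-\beta_i}x^{-\alpha_j}\frac{dx}x\Big).
\]
This is independent of the coordinates if all $s_i\le1$. It is defined for every $s$ if we are given charts in which the curves $x=\text{const}$ agree on overlaps along $C_i$.

On the normalization of $C_i$, the bundle $\mathcal E_s$ is an extension of line bundles of degrees $(A\beta-B\alpha)_i$ and $(\kappa+A\alpha-B\beta)_i$. Their sum is $0$, and their difference is $(\kappa-(B+A)s)_i$. So the restriction is semistable whenever this difference vanishes.

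\begin{proposition}\label{euler}
If $\mathcal E_s$ is semistable on the normalization of each $C_i$, then
\[
\hslash^0(X,m)+h^1(X,m)=\frac{c_2-c_1^2}6m^3+\frac{c_2}2m^2+O(m),\qquad
c_2=e(E)-\tfrac14\big(\kappa\cdot\mathbf a-q(s)\big).
\]
\end{proposition}

\begin{proof}
Place the germ in a projective surface that is smooth elsewhere, and extend $\mathcal E_s$ by the cotangent bundle. Both $S^m\mathcal E_s$ and its dual are nef on $C$. By Lemma \ref{nef}, the left side equals the global difference $\chi(S^m\mathcal E_s)-\chi(V)$ up to $O(m)$.

In Kawasaki's Riemann--Roch formula \cite{Kaw}, the correction terms are linear in the ranks and degrees of the eigenbundles along $C$. These are summands of semistable bundles of degree $0$, so the corrections are $O(m)$. The class $c_1(\mathcal E_s)$ has degree $0$ on each $C_i$, and it differs from the canonical class by a divisor supported on $C$. The stated expansion follows, with $c_2=c_2(\Omega^1_{\tX})-c_2(\mathcal E_s)$.

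Now $c_2(\Omega^1_{\tX})-c_2(\mathcal F)=e(E)$ and $c_1^2(\mathcal E_s)-c_1^2(\mathcal F)=\kappa\cdot\mathbf a$. Up to a twist, $\mathcal E_s$ is obtained from $\mathcal F$ by elementary modifications that raise $\beta$ from $0$ to $s$ and keep $\alpha=0$. These raise $\operatorname{ch}_2$ by $\kappa\cdot s-\frac12s\cdot Bs$, and they raise the square of the first Chern class by $2\kappa\cdot s-s\cdot(B-A)s$. The discriminant is unchanged by twists, so
\[
c_1^2(\mathcal E_s)-4c_2(\mathcal E_s)=c_1^2(\mathcal F)-4c_2(\mathcal F)+q(s).
\]
This gives the value of $c_2$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm2}(b))]
The maximizer satisfies $((B+A)s)_i\ge\kappa_i$, with equality if $s_i>0$. So $q(s)=\kappa\cdot s$, and semistability needs checking only when $s_i=0$.

On such a $C_i$, put $w_p=s_j/r_p$ at a crossing with $C_j$, and $w_p=1/r_p$ at a contracted twig. Then all $w_p\le\frac12$. Let $w$ be the sum of the $w_p$ over the crossings. Up to a twist, $\mathcal E_s|_{C_i}$ is $\mathcal F|_{C_i}$ enlarged by $x^{-s_j}dt/t$ at the crossings. This bundle has degree $\kappa_i+w$. Since $E_i$ is a node, for every double point $p_0$ we have
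\[
0\le w-\kappa_i=2-2g_i-\sum_p(1-w_p)\le w_{p_0}.
\]
(If there is no double point, then $w=\kappa_i=0$.) It suffices to show that every line subbundle $M$ has degree at most $\kappa_i$.

The kernel of the residue map has degree $\kappa_i$. For any other $M$, the residue map $M\cap\mathcal F\to\OO_{C_i}$ is nonzero, so $\deg M\le w$. A zero of this map lowers the bound by at least $w_p$ at a point $p$ as above, and by at least $1$ elsewhere. If the map has no zero, it defines a logarithmic connection on the normal bundle. That bundle has nonzero degree, so the connection has a nonzero residue at some crossing $p$. There $M$ is not enlarged, and again $\deg M\le w-w_p\le\kappa_i$.

The formula now follows from Proposition \ref{euler} and Theorem \ref{thm1}. Finally, $b_i\ge4g_i-4+3\delta_i$ gives $B_{ii}\ge2\kappa_i$, and hence $s_i\le\frac12$.
\end{proof}

\subsection{Dependence on the analytic structure}

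Let $C$ be the zero section of a line bundle $N$ on a curve or an orbifold curve. Cut the total space over a small circle and reglue it by $(t,x)\mapsto(t,x+\varphi(x)t)$. The extension
\begin{equation}\label{ext}
0\to N^{-1}\to\Omega^1|_C\to K_C\to0
\end{equation}
then has the class of the cocycle $\varphi(x)t\,\partial_x$, up to sign. Every class in $H^1(N^{-1}\otimes K_C^{-1})$ is obtained in this way. The configurations below are negative definite, so they contract by Grauert's criterion.

\begin{proof}[Proof (of Theorem \ref{thm3}(a))]
Take a rational $(-4)$-curve with four strings of length $4$. This graph is rational and satisfies (R). It has $B=4/5$, $A=0$ and $\kappa=6/5$. For a weighted homogeneous singularity with this graph, Proposition \ref{euler} applies with $s=3/2$, and $q(s)=9/5$.

At each orbifold point, $x^lt\,\partial_x$ is invariant exactly when $l\equiv2\bmod5$. So the direct image of $N^{-1}\otimes K_C^{-1}$ on $\PP^1$ has degree $\frac45-\frac65-\frac85=-2$, and we can reglue to make \eqref{ext} nonsplit. The bundle $\Omega^1|_C$ has degree $2$. A subbundle of degree greater than $1$ would have degree at least $6/5$, and would split \eqref{ext}. So the bundle is semistable. Since $\mathcal E_1$ is a twist of $\Omega^1_{\mathcal Y}$, Proposition \ref{euler} now applies with $s=1$, and $q(s)=8/5$.

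The two values of $c_2$ differ by $1/20$, while $h^1_\Omega$ is the same by Theorem \ref{thm1}.
\end{proof}

For the other two parts, let $E_0$ be the zero section of a line bundle $N$ of degree $-b$ on a curve of genus $g$. Attach chains of rational curves at $\delta$ points by \emph{plumbing}. This means that a linear fiber coordinate $t$ and a base coordinate $x$ are identified with the toric coordinates at an end of the chain. From now on $\rho$ contracts these chains, and $W=\rho_*V$. Along $E_0$, expand sections as
\[
\sum f_{k,j}(x)\,t^k(dt/t)^{m-j}dx^j,\qquad0\le j\le m,\quad k+j\ge m.
\]
A set $S$ of indices that is stable under increasing $k$ and $j$ defines a subsheaf $W_S\subset W$. Suppose that $S'=S\sqcup\{(k,j)\}$ is also stable. Then $f_{k,j}$ embeds $W_{S'}/W_S$ in $N^{-k}\otimes K_{E_0}^j$, and a homogeneous differential contributes a multiple of $x^{u_1-j}$ to it. If the possible values of $u_1$ at $p$ start at $\phi_p+O(1)$, then this piece lies between two line bundles on $E_0$ of degree
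\begin{equation}\label{piece}
bk+(2g-2+\delta)j-\sum_p\phi_p+O(1).
\end{equation}
For a single $(-2)$-curve, \eqref{toric} reads $j+(m-u_1)_++(m+k-2u_1)_+\le m$. Hence
\begin{equation}\label{leaf}
\phi_p=\max\{j,\ (k+j)/2,\ (m+k+j)/3\}.
\end{equation}

\begin{proof}[Proof (of Theorem \ref{thm3}(b))]
Take $g=5$, $b=3$ and five single $(-2)$-curves, with union $R$. Then $h^1(X,m)=5h^1(A_1,m)+h^1(W)$.

For the plumbed surface, \eqref{piece} equals $-m/3+O(1)$ at $(k,j)=(m,0)$. For small $c>0$, the indices with $k+2j<(1+c)m$ therefore give a quotient of $W$ whose Euler characteristic is negative of order $m^3$. So $h^1_\Omega(X)>5h^1_\Omega(A_1)$.

Now reglue so that \eqref{ext} has a general class in the $9$-dimensional extension space. The classes for which $K_{E_0}(-p)$ lifts form a line for each $p\in E_0$. So $\Omega^1|_{E_0}$, which has degree $11$, has no subbundle of degree at least $7$. Its quotient line bundles have degree at least $5$, and hence $\Omega^1(\log R)(-R)$ is nef on $E_0$. It is also nef on $R$. By Lemma \ref{nef} and \eqref{fin}, $h^1(W)=O(m)$. So $h^1_\Omega(X)=5h^1_\Omega(A_1)$.
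\end{proof}

\subsection{Irrational asymptotics}

\begin{proof}[Proof (of Theorem \ref{thm3}(c))]
Take $g=1$ and $b=8$. Plumb twelve single $(-2)$-curves to $E_0$. Also plumb a chain formed by a $(-3)$-curve and a $(-2)$-curve, attaching it to $E_0$ at both ends. So $\delta=14$. We have $B=1$, $A=2/5$ and $\kappa=8$, and the graph is negative definite because $B-A=3/5$.

Proposition \ref{euler} applies with $s=40/7$, so $(\hslash^0+h^1)/m^3$ has a rational limit. The same is true of $h^0(R^1\rho_*V)/m^3$, by Theorem \ref{thm1}. It remains to show that $h^1(W)/m^3$ tends to a number of degree $3$.

\smallskip
\emph{Step 1: the degrees of the pieces.} Divide all indices by $m$. Consider a homogeneous differential on the loop with leading index $(k,j)$ at the $(-3)$-end and $(k',j')$ at the $(-2)$-end. It has $u_1=(2k+k')/5$ and $u_2=(k+3k')/5$. Apart from a congruence modulo $5$, \eqref{toric} shows that one exists exactly when
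\begin{equation}\label{loop}
j+j'+(1-u_1)_++(1-u_2)_+\le1 .
\end{equation}
Let $\mathcal K=\{k\ge K(j),\ 0\le j\le1\}$, where $K(j)\ge1-j$ is convex, Lipschitz and strictly decreasing. For a point $w=(k,j)$, let $\phi'$ be the least $u_1$ in \eqref{loop} with $w$ at the first end and a point of $\mathcal K$ at the second. Let $\phi''$ be the least $u_2$ with the roles reversed, and let $\phi$ be \eqref{leaf} with $m=1$. These three functions are convex, so
\[
D(w)=8k+14j-12\phi-\phi'-\phi''
\]
is concave.

Suppose that $w$ lies on the graph of $K$, that $S'\subset m\mathcal K$, and that $S$ contains all indices strictly above the dilated graph. Then the degree \eqref{piece} of the piece at $mw$ is $mD(w)+O(1)$. The upper bound is immediate. For the lower bound, round down the $j$-index at the other end of the loop, and raise the $k$-index there by a bounded amount. This puts the index in $S$ and satisfies the congruence. The error depends only on the Lipschitz constant of $K$.

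If equality holds in \eqref{loop} for two points on the graph, then they realize the minima. Indeed, lowering the $k$-index of one of them within $\mathcal K$ forces its $j$-index up. Use the coordinates $\xi=j-\frac2{17}$ and $\eta=k+j-1$. When $u_1,u_2\le1$, equality for a pair $(w,w^+)$ reads
\begin{equation}\label{edge}
8\xi+9\xi^+=3\eta+4\eta^+ .
\end{equation}
If $(w^-,w)$ and $(w,w^+)$ are such pairs on the graph, and $\phi=(2+\eta)/3$, then
\begin{equation}\label{vertex}
5D(w)+\tfrac{45}{17}=35\xi+15\eta+(\xi^+-\eta^+)+(\xi^--\eta^-).
\end{equation}
When $\eta^\pm=0$, the right side equals $h_0(w)=\frac{95}{72}(25\xi+12\eta)$.

\smallskip
\emph{Step 2: a polygon with infinitely many sides.} We seek points $w_n=(\xi_n,\eta_n)$, $n\ge0$, such that consecutive points satisfy \eqref{edge} and the right side of \eqref{vertex} equals $480$ for $n\ge1$. One solution is the constant $w_*=(7,17)$. The homogeneous system has the solutions $z^n\mathbf v(z)$, where
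\begin{equation}\label{cubic}
z^3-54z^2-44z+1=0,\qquad \mathbf v(z)=\Big(\frac{3+4z}{8+9z},\,1\Big).
\end{equation}
The cubic is irreducible over $\QQ$. Its roots are $z_0\approx54.8025$, $z_1\approx-0.82468$ and $z_2\approx0.02213$. Put
\[
w_n=w_*+\gamma\Big(\frac{z_2^n}{1-z_2^2}\mathbf v(z_2)-\frac{z_1^n}{1-z_1^2}\mathbf v(z_1)\Big),
\]
with $\gamma\approx7.9985$ chosen so that $\eta_0=0$. Then $w_{n+2}-w_n=\gamma(z_1^n\mathbf v(z_1)-z_2^n\mathbf v(z_2))$. So $\eta_2=0$, and therefore $h_0(w_1)=480$. Numerically,
\[
w_0\approx(22.94,0),\qquad w_1\approx(-3.59,37.80),\qquad w_2\approx(15.79,0).
\]

Let $\Gamma$ be the descending path $w_1,w_3,\dots,w_*,\dots,w_4,w_2$. On the side $[w_n,w_{n+2}]$,
\[
\frac{d\xi}{d\eta}=\frac{\mu_1-\mu_2r^n}{1-r^n},
\]
where $r=z_2/z_1\approx-0.0268$, and $\mu_1\approx-0.5169$, $\mu_2\approx0.3767$ are the first coordinates of $\mathbf v(z_1)$, $\mathbf v(z_2)$. This is a decreasing function of $r^n$. So along $\Gamma$ it decreases from about $-0.494$ to about $-0.518$, while on the line $h_0=480$ it equals $-0.48$. Thus that line, followed from $w_1$ on by $\Gamma$, is a convex curve.

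Let $h$ be the positively homogeneous function on $\eta\ge0$ that equals $h_0$ to the left of the ray through $w_1$ and equals $480$ on $\Gamma$. It is concave, and its linear pieces have positive coefficients.

\smallskip
\emph{Step 3: the asymptotics of $h^1(W)$.} Put $c_*=45/17$. For $c\le c_*$, take $\mathcal K=\mathcal K_c=\{\eta\ge0,\ h\ge c\}$. We claim that
\begin{equation}\label{level}
D(w)=(c-c_*)/5\qquad\text{if }h(w)=c\text{ and }j\ge0.
\end{equation}
On a multiple of $\Gamma$, the neighbors $w^\pm$ are found by linear interpolation between the $w_n$. To the left of the ray through $w_1$, they lie on $\eta=0$. They belong to $\mathcal K_c$, as one checks on the two generators $w_1$ and $(-1,0)$ of that cone. So \eqref{vertex} gives \eqref{level}, once its hypotheses are verified.

The points in question have $\eta<0.42$ and $j<0.21$, so $\phi=(2+\eta)/3$. Their neighbors have $0\le j^\pm<0.46$. If both points of a pair $(w,w^+)$ lie on the multiple of $\Gamma$, then $k,k^+<1.21$, so $u_1,u_2<1$. Otherwise one of them has $\eta=0$, and both have $k<3/2$. Then $u_1<1$, and $u_2<1$ is clear if $\eta^+=0$. If $\eta=0$, then \eqref{edge} gives $u_2=\frac34+\frac12\eta^+-\frac38j^+<1$. This proves the claim.

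Let $W'\subset W$ correspond to the indices in $m\mathcal K_{c_*}$. Filter $W/W'$ by increasing $h$. There are $O(m^2)$ pieces. By \eqref{level}, each has $h^0=O(1)$ and Euler characteristic $m(h-c_*)/5+O(1)$.

Next consider $W'$. For $\mathcal K_{c_*}$ we have $D=0$ on the sloping part of the graph. At the endpoint $(k,j)=(0,1)$ we have $\phi=\phi'=\phi''=1$, attained with the index $(5,0)$ at the other end of the loop. So $D=0$ there too. By concavity, $D\ge0$ on the whole graph.

Now translate the region by $\tau\ge0$ in the $k$-direction. This raises $\phi,\phi',\phi''$ by at most $\tau/2,3\tau/5,4\tau/5$, so $D\ge3\tau/5$ on the new graph. Filter $W'$ by increasing $\tau$. Only $O(m)$ pieces have nonzero $H^1$, and each has $h^1=O(1)$. By the theorem on formal functions, $h^1(W')=O(m)$. Therefore
\[
\lim_{m\to\infty}\frac{h^1(W)}{m^3}=\frac15\iint_{j,\eta\ge0}(c_*-h)_+
=\frac15\int_{-\infty}^{c_*}\operatorname{Area}\{j\ge0,\ \eta\ge0,\ h<c\}\,dc .
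\]

\smallskip
\emph{Step 4: irrationality.} Replacing $h$ by $h_0$ in this integral gives a rational number. The two integrands agree for $c\le0$. For $0<c\le c_*$ they differ by $(c/480)^2T$, where $T$ is the area enclosed by $\Gamma$ and the lines $h_0=480$ and $\eta=0$. Here we use that the scaled copy of this region lies in $j>0$. So it suffices to show that $T$ has degree $3$.

Let $w'$ be the intersection of the two lines, and write $\bar w=(w-w_*)/17$. We have $\bar w_{n+2}=(z_1+z_2)\bar w_{n+1}-z_1z_2\bar w_n$. Since $\eta_0=\eta_2=0$, the second coordinate of $\bar w_1$ is
\[
\vartheta=-\frac{1+z_1z_2}{z_1+z_2}=\frac{z_0-1}{z_0(z_0-54)} .
\]
From $h_0(w_1)=h_0(w')=480$ and \eqref{edge} we get
\[
\bar w_1=\Big(-\frac{17+228\vartheta}{475},\vartheta\Big),\qquad
\bar w_2=\Big(\frac{361\vartheta-196}{475},-1\Big),\qquad
\bar w'=\Big(\frac{211}{475},-1\Big).
\]
The recurrence gives $\bar w_n\wedge\bar w_{n+2}=(z_1+z_2)(z_1z_2)^{n-1}\,\bar w_1\wedge\bar w_2$. Summing the geometric series in the shoelace formula,
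\[
\frac{2T}{17^2}=\bar w'\wedge\bar w_2+\frac{\bar w_1\wedge\bar w_2}{\vartheta}+\bar w_1\wedge\bar w'
=\frac{17}{475}\Big(\vartheta+2+\frac1\vartheta\Big).
\]
If $\vartheta$ were rational, $z_0$ would satisfy a quadratic equation over $\QQ$. So $\vartheta$ generates the cubic field $\QQ(z_0)$. For the same reason $\vartheta+1/\vartheta$ is not rational. Hence $T$ has degree $3$.
\end{proof}

\end{document}
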